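\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst}

\title{The hitting time for rainbow Hamilton cycles\\ in random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}
\maketitle

\begin{abstract}
Add the edges of $K_n$ one at a time in random order, and give each of them a uniformly random color from a set of $c\ge n$ colors. We prove that, with high probability, a rainbow Hamilton cycle appears at the very moment at which the graph has minimum degree two and shows $n$ distinct colors. This answers a question of Frieze and Loh for every $c\ge n$, and sharpens a theorem of Ferber and Krivelevich, which uses $(1+\varepsilon)n$ colors.

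We prove the analogous statement for rainbow perfect matchings and rainbow loose Hamilton cycles in $k$-uniform hypergraphs, and for any fixed number of edge-disjoint copies of these structures. We also determine the number of rainbow copies at the hitting time up to a factor $e^{o(n)}$.
\end{abstract}

\section{Introduction}

Let $k\ge2$, and let $\mathcal C$ be a set of $c$ colors. List the $k$-subsets of $[n]$ in a uniformly random order, and color them independently and uniformly from $\mathcal C$. Let $e_i$ be the $i$th colored edge, and let $H_m=\{e_1,\dots,e_m\}$. We call $(H_m)$ the \emph{randomly colored process}, and we write $\mathcal G_c(n,p)$ for the binomial random graph colored in the same way. A subhypergraph is \emph{rainbow} if no color is repeated on its edges. We ask when a rainbow Hamilton cycle first appears.

We begin with graphs. Without colors, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bol} proved that with high probability (w.h.p.) the process becomes Hamiltonian as soon as its minimum degree reaches two. Cooper and Frieze \cite{CF} found a rainbow Hamilton cycle in $\mathcal G_c(n,p)$ when $c$ and $p$ exceed $n$ and $\log n/n$ by large constant factors. Frieze and Loh \cite{FL} reduced both factors to $1+o(1)$. Ferber and Krivelevich \cite{FK} reached the optimal $p=\frac{\log n+\log\log n+\omega(1)}{n}$ with $c=(1+\varepsilon)n$ for any fixed $\varepsilon>0$. For $c=n$, Bal and Frieze \cite{BF} and Ferber \cite{Fer} showed that $p=C\log n/n$ suffices for a large constant $C$. This also follows from the general rainbow threshold theorems of Bell, Frieze and Marbach \cite{BFM} and of Han and Yuan \cite{HY}.

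A rainbow Hamilton cycle needs minimum degree two, and it needs $n$ colors to be present. Frieze and Loh \cite[Question 5.1]{FL} asked whether these two conditions suffice in the process for all $c\ge n$. The question is repeated in Frieze's survey \cite{Fri}, and its analogue for spanning trees is a theorem of Frieze and McKay \cite{FM}. Our main result answers it.

\begin{theorem}\label{main}
Let $k=2$ and let $c=c(n)\ge n$. Then w.h.p.\ the first $m$ for which $H_m$ contains a rainbow Hamilton cycle is the first $m$ for which $H_m$ has minimum degree at least two and at least $n$ distinct colors.
\end{theorem}

This determines how many spare colors the theorem of Ferber and Krivelevich needs, and what happens when there are none.

\begin{corollary}\label{binomial}
\begin{enumerate}[$(i)$]
\item Let $\varepsilon>0$ be fixed, let $c\ge n+\varepsilon\sqrt{n/\log n}$, and let $p=\frac{\log n+\log\log n+\omega(1)}{n}$. Then $\mathcal G_c(n,p)$ w.h.p.\ contains a rainbow Hamilton cycle. If instead $c=n+o(\sqrt{n/\log n})$, then for some $p$ of this form it w.h.p.\ contains none.
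\item Let $x\in\mathbb R$ be fixed and let $p=\frac{2\log n+x}{n}$. Then the probability that $\mathcal G_n(n,p)$ contains a rainbow Hamilton cycle tends to $\exp(-e^{-x/2})$.
\end{enumerate}
\end{corollary}

We now turn to hypergraphs. Let $\ell\in\{0,1\}$ and assume that $k-\ell$ divides $n$. A \emph{Hamilton $0$-cycle} is a perfect matching. A \emph{Hamilton $1$-cycle}, or loose Hamilton cycle, is given by a cyclic order of $[n]$, with edges that are intervals of length $k$ and with consecutive edges sharing exactly one vertex. In both cases there are
\[h:=n/(k-\ell)\]
edges. Without colors, the threshold for perfect matchings was found by Johansson, Kahn and Vu \cite{JKV}, and the hitting time by Kahn \cite{Ka1,Ka2}. The hitting time for loose Hamilton cycles was recently found by Le\'on and Liu \cite{LL}. For $k\ge3$ the rainbow results that we know of \cite{BF,BFM,DEF,FK,HY} give the threshold up to a constant factor.

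Let $\kappa=2$ if $(k,\ell)=(2,1)$, and let $\kappa=1$ otherwise. Write $\deg_m(x)$ for the number of edges of $H_m$ that contain the vertex $x$, or that have the color $x$. For $r\ge1$ define
\[
\tau_r:=\min\Big\{m:\ \deg_m(v)\ge\kappa r\text{ for all }v\in[n],\ \text{ and }\ \sum_{x\in\mathcal C}\min\{r,\deg_m(x)\}\ge rh\Big\}.
\]
Before time $\tau_r$ there cannot be $r$ edge-disjoint rainbow Hamilton $\ell$-cycles. Theorem \ref{main} is the case $(k,\ell,r)=(2,1,1)$ of the following result.

\begin{theorem}\label{general}
Fix $k\ge2$, $\ell\in\{0,1\}$ and $r\ge1$, and let $c=c(n)\ge h$. Then w.h.p.\ $H_{\tau_r}$ contains $r$ edge-disjoint rainbow Hamilton $\ell$-cycles.
\end{theorem}

For graphs this is a rainbow version of the packing theorem of Bollob\'as and Frieze \cite{BoF}, which was also asked for in \cite{Fri}. Taking $c$ large and forgetting the colors, we recover the hitting time theorems of \cite{Ka2,LL}. Our proof does not use them.

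We can also count the cycles. Let $X_n$ be the number of Hamilton $\ell$-cycles in the complete $k$-uniform hypergraph, and let
\[\mu(m):=X_n\,\frac{c(c-1)\cdots(c-h+1)}{c^h}\Big(m\Big/\binom nk\Big)^h .\]

\begin{theorem}\label{count}
Fix $k\ge2$ and $\ell\in\{0,1\}$, and let $c=c(n)\ge h$. Then w.h.p.\ $H_{\tau_1}$ contains $e^{o(n)}\mu(\tau_1)$ rainbow Hamilton $\ell$-cycles.
\end{theorem}

For example, when $c=n$ the graph process passes in one step from no rainbow Hamilton cycle to $((2+o(1))e^{-2}\log n)^n$ of them.

Our proof proceeds by counting, and it owes several ideas to Johansson, Kahn and Vu \cite{JKV} and to Kahn \cite{Ka1,Ka2}, whose method was adapted to cycles in \cite{LL}. These ideas are that a family of nearly the expected size must use almost all edges, that this passes from edges to non-edges if one describes a sampling experiment in two orders, and that one large count can then be spread by changing one vertex at a time. We treat colors as additional vertices, as in \cite{BF}, and we move the end of a path by a P\'osa rotation \cite{Posa}.

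Those works delete edges from the complete hypergraph and control the count by entropy and a martingale. We work in the other direction. We count cycles in which $o(n)$ edges, the \emph{gaps}, may be missing, which is easy, and then we fill the gaps one at a time with fresh random edges. Each step may lose a polylogarithmic factor. There are so few steps that the total loss is $e^{o(n)}$, and so crude estimates are enough. Gaps are never placed at vertices or colors of low degree. This lets us avoid conditioning on the minimum degree.

\medskip
{\bf Notation.} A \emph{point} is a vertex or a color. We regard a colored edge as a set of $k+1$ points, and we call its set of vertices its \emph{$k$-set}. In particular, two edges of the same color meet. The \emph{degree} of a point is the number of edges containing it, and $|G|$ is the number of edges of $G$. An \emph{arc} is a sequence $Z=(Z_1,\dots,Z_{k+1})$ of $k$ distinct vertices followed by a color. Its \emph{first} and \emph{last} vertices are $Z_1$ and $Z_k$. We write $Z[a\to y]$ for the result of replacing $Z_a$ by $y$. The number of arcs is $N:=k!\binom nkc$. Each colored edge has $k!$ arcs, $\vec G$ is the set of arcs of the edges of $G$, and $q(G):=|\vec G|/N$. Logarithms are natural, and $n$ is always large.

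\section{Tools}\label{sec:tools}

In this section $k,\ell,r$ and a constant $A\ge4$ are fixed, implicit constants may depend on them, and $\tau=\tau_r$. Large palettes will later be reduced to small ones by merging colors, so we allow the colors to be slightly non-uniform. We assume that they are drawn independently from a distribution $\nu$ on $\mathcal C$, where
\begin{equation}\label{nu}
h\le c\le Ah\qquad\text{and}\qquad \nu(x)\ge 1/(c+1)\ \text{ for all }x\in\mathcal C.
\end{equation}
It follows that $\nu(x)\le2/c$, and that $\nu$ is within total variation distance $1/c$ of the uniform distribution. All estimates are uniform in $c$ and $\nu$. We use the parameters
\begin{gather*}
m_0=\Big\lfloor\frac{n\log n}{2k}\Big\rfloor,\qquad m_1=\Big\lfloor\frac{0.9\,n\log n}{k}\Big\rfloor,\qquad M=\lceil3An\log n\rceil,\\
L=\log^2n,\qquad D=\Big\lceil\frac{\log n}{\sqrt{\log\log n}}\Big\rceil,\qquad \beta=\frac1{5Ark(k+1)},\qquad K=r\lceil1/\beta\rceil,\\
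\eta=(\log n)^{-1/(20k+40)},\qquad\delta=\eta^6,\qquad\zeta=\delta^{k+2}=(\log n)^{-0.3},\qquad j_0=\lceil\delta h\rceil .
\end{gather*}

\subsection{Probabilistic tools}

We use Azuma's inequality and the following forms of Chernoff's inequality (see \cite{JLR}).

\begin{lemma}\label{chernoff}
Let $X$ be binomial with mean $\lambda$. Then $\Pr[|X-\lambda|\ge a\lambda]\le2e^{-a^2\lambda/3}$ for $0<a\le1$, and $\Pr[X\le b]\le e^{-\lambda}(e\lambda/b)^b$ for $0<b\le\lambda$. The last bound is $e^{-(1-o(1))\lambda}$ when $b=o(\lambda)$.
\end{lemma}

\begin{lemma}\label{domination}
Let $\xi_1,\dots,\xi_s$ be $0/1$ random variables adapted to a filtration $(\mathcal F_i)$, and let $\mathcal A_i\in\mathcal F_{i-1}$ be events with intersection $\mathcal A$. If $\Pr[\xi_i=1\mid\mathcal F_{i-1}]\ge\alpha$ on $\mathcal A_i$ for all $i$, then
\[\Pr\Big[\mathcal A\text{ and }\sum\xi_i\le b\Big]\le\Pr[\Bin(s,\alpha)\le b].\]
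If instead $\Pr[\xi_i=1\mid\mathcal F_{i-1}]\le\alpha$ on $\mathcal A_i$, then the same holds with both occurrences of ``$\le b$'' replaced by ``$\ge b$''.
\end{lemma}

\begin{proof}
Redefine $\xi_i$ to be $1$ (respectively, $0$) outside $\mathcal A_i$, and couple step by step with independent trials.
\end{proof}

\subsection{Properties of the randomly colored process}

The \emph{class} of $e_i$ is the residue $g\in[r]$ of $i$ modulo $r$. For each $i\le m_0$, independently choose one of the $k+1$ points of $e_i$ uniformly at random, and call it the \emph{owner} of $e_i$. A point is \emph{small} if, in some class, it owns fewer than $3D$ edges. Let $S$ be the set of small points. Note that $S$ is determined by the sequence of owners.

Call the palette \emph{tight} if $c<h+n^{1-\beta}$. The \emph{active} points are the small vertices and, if the palette is tight, the small colors. An active point is \emph{tiny} if its degree in $H_{m_1}$ is at most $K+2r$.

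A set of $j$ edges is \emph{connected} if the bipartite incidence graph between these edges and the points they cover is connected. Its \emph{rank} is the number $z$ of independent cycles of this graph, so it covers $kj+1-z$ points. A \emph{box} is the set of all arcs in a product $U_1\times\dots\times U_{k+1}$, where $U_1,\dots,U_k\subseteq[n]$ and $U_{k+1}\subseteq\mathcal C$. The \emph{discrepancy} of $G$ is the maximum of $\big||\vec G\cap U|-q(G)|U|\big|$ over all boxes $U$.

\begin{lemma}\label{properties}
W.h.p.\ the following hold.
\begin{enumerate}[$(P1)$]
\item $m_1<\tau\le M$, and every point has degree at most $L$ in $H_M$.
\item $|S|\le n^{1-\beta}$.
\item Every connected set of at most $2K+2$ edges of $H_M$ has rank at most $1$ and covers fewer than $K$ small points.
\item Every connected set of at most three edges of $H_M$ covers at most $\kappa$ tiny points. If it covers a tiny vertex, then it has rank $0$ and covers no other tiny point.
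\item For all $m_0\le t\le M$ and $g\in[r]$, the hypergraph $G$ formed by the edges of class $g$ in $H_t$ has discrepancy at most $\zeta|G|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is standard that $H_{m_1}$ w.h.p.\ has an isolated vertex, and so $\tau>m_1$. Given its predecessors, each of $e_1,\dots,e_M$ contains a given point with probability $O(1/n)$. A union bound therefore shows that w.h.p.\ no degree in $H_M$ exceeds $L$. In the estimates for $(P1)$--$(P4)$ below, all events are intersected with this one.

Let $X$ be a nonempty set of $O(1)$ points, and put
\[\lambda(X)=k|X\cap[n]|/n+|X\cap\mathcal C|/c\ \ge\ |X|/(An).\]
Condition on the values of $O(1)$ prescribed edges, and reveal the others in order. As long as no degree exceeds $L$, the next edge meets $X$ with probability at least $(1-o(1))\lambda(X)$. Fix any $t=\Theta(n\log n)$ times in $[M]$, and any $b=o(\log n)$. By Lemmas \ref{chernoff} and \ref{domination}, the probability that at most $b$ of the edges at these times meet $X$ is at most $\exp(-(1-o(1))t\lambda(X))$. For times in $[m_0]$ the same holds for edges owned by points of $X$, with $\lambda(X)/(k+1)$ in place of $\lambda(X)$. This gives three bounds, each valid under the conditioning.
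\begin{enumerate}[$(a)$]
\item A given point has degree less than $2r$ in $H_M$ with probability at most $n^{-3+o(1)}$.
\item The probability that each point of $X$ owns fewer than $3D$ edges of a given class is at most $n^{-2\beta|X|}$.
\item The probability that all points of $X$ are tiny is at most $n^{-w(X)+o(1)}$, where each vertex contributes $0.9$ to $w(X)$ and each color contributes $0.9(k-\ell)/k$.
\end{enumerate}
In $(c)$ we used that colors can be tiny only if $c=(1+o(1))h$. Now $(a)$ completes the proof of $(P1)$, and $(b)$ with Markov's inequality gives $(P2)$.

Fix $j$. There are $O(n^{kj+1-z}M^j)$ ways to choose a connected set of $j$ colored edges of rank $z$ together with their arrival times, and each choice occurs with probability $O(n^{-(k+1)j})$. So the expected number of such sets in $H_M$ is at most $n^{1-z+o(1)}$, which excludes $z\ge2$. Among $K$ small points, at least $1/\beta$ are small because of the same class. By $(b)$, requiring the set to cover $K$ small points thus contributes a factor $O(n^{-2})$. This proves $(P3)$.

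In the same way, $(c)$ shows that w.h.p.\ no connected set of at most three edges has rank $z$ and covers a set $X$ of tiny points with $z+w(X)>1$. A color has weight $0.45$ if $\kappa=2$, and at least $0.6$ if $\kappa=1$. This proves $(P4)$.

For $(P5)$, fix $t$, $g$ and a box $U$, and reveal the edges of $G$ in order. Each adds between $0$ and $k!$ to $|\vec G\cap U|$, with conditional mean $k!|U|/N+O(\log n/n)$. By Azuma's inequality the bound fails for $U$ with probability $\exp(-\Omega(\zeta^2n\log n))=e^{-\omega(n)}$. There are only $e^{O(n)}$ choices of $t$, $g$ and $U$.
\end{proof}

\subsection{Covering the small points}

It is convenient to work with oriented copies of the structure that we seek.

\begin{definition}
A \emph{frame} is a set of $h$ arcs with distinct colors whose $k$-sets form a Hamilton $\ell$-cycle on $[n]$. If $\ell=1$, we also require that the last vertex of each arc is the first vertex of the next one; these vertices are the \emph{junctions}. The set of all frames is denoted by $\Omega$. A \emph{seed} is the set of all arcs of some frame that meet $S$.
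\end{definition}

The arcs of a frame need not occur in the process. Every rainbow Hamilton $\ell$-cycle underlies the same number of frames, and the group of permutations of the vertices and of the colors acts transitively on $\Omega$. A seed has at most $2|S|$ arcs. We say that $G$ contains a seed $F$ if $F\subseteq\vec G$.

\begin{lemma}\label{seeds}
Suppose that $(P1)$--$(P4)$ hold. Then every point outside $S$ lies in at most $K$ edges of $H_M$ that meet $S$, and $H_\tau$ contains $r$ edge-disjoint seeds.
\end{lemma}

\begin{proof}
Call an edge $e\ni x$ of $H_M$ \emph{blocked at $x$} if $e\setminus\{x\}$ meets an edge of $H_M$, possibly $e$ itself, that contains a point of $S\setminus\{x\}$. We claim that at most $K$ edges are blocked at any point $x$. Otherwise take $K+1$ of them, together with a witnessing edge for each. This set is connected, so it has rank at most $1$ by $(P3)$. Hence, when $x$ is deleted from its incidence graph, the $K+1$ edges lie in at least $K$ components. Each of these components contains a small point, contradicting $(P3)$. The claim includes the first assertion of the lemma.

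Let $c_0=|S\cap\mathcal C|$. If the palette is tight, list the small colors, repeating each color $x$ consecutively $\min\{r,\deg_\tau(x)\}$ times, and deal this list cyclically to the indices $1,\dots,r$. By the definition of $\tau$, the list has length at least $r(h-c+c_0)$. So every index receives at least $h-c+c_0$ distinct small colors. If the palette is not tight, then $h-c+c_0\le0$ and we deal nothing.

We build edge sets $F_1,\dots,F_r$ in two stages. Each will be a rainbow matching if $\ell=0$, and a rainbow union of vertex-disjoint loose paths with designated ends if $\ell=1$. A vertex is \emph{saturated} in $F_g$ if it is covered by $F_g$ and, when $\ell=1$, is not an end of a path.

{\bf Stage 1.} For each tiny vertex, choose $\kappa r$ edges of $H_\tau$ through it, and give $\kappa$ of them to each $F_g$. For each tiny color, give one edge of $H_\tau$ of that color to each $F_g$ to which it was dealt, using distinct edges. By $(P4)$, no edge is given twice. If $\kappa=1$, then $(P4)$ shows that the edges of $F_g$ are pairwise disjoint. If moreover $\ell=1$, then $k\ge3$, and we designate two non-tiny vertices of each edge as its ends. If $\kappa=2$, then $(P4)$ shows that each maximal connected subset of $F_g$ is a rainbow path of one of two kinds: two edges with a tiny vertex in the middle, or one or two edges of tiny colors. In all cases every tiny vertex is now saturated.

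{\bf Stage 2.} Let $x$ be an active point that is not tiny. It lies in at least $2r+1$ edges of $H_\tau$ that are not blocked at $x$. By $(P3)$, some $2r$ of these are pairwise disjoint outside $x$. Reserve two of them for each $F_g$. Outside $x$, a reserved edge contains no small point, and it meets no edge of Stage 1 and no other reserved edge. If $x$ is a vertex, add to $F_g$ as many of its two reserved edges as are needed to saturate $x$. (When $\ell=1$, this means one if $x$ is the end of a path and two if $x$ is uncovered, with $x$ as an end of each added edge.) If $x$ is a color that was dealt to $g$ and does not yet occur in $F_g$, add one reserved edge.

The resulting sets are edge-disjoint and have the required form. Each $F_g$ has $o(n)$ edges, all meeting $S$, and saturates every small vertex. It therefore extends to a Hamilton $\ell$-cycle of the complete hypergraph, and the new edges contain no small vertex. Since $F_g$ uses at least $h-c+c_0$ small colors, the number of non-small colors that it does not use is at least
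\[(c-c_0)-|F_g|+(h-c+c_0)=h-|F_g|.\]
Give the new edges distinct colors of this kind, and orient the cycle. We obtain a frame whose arcs meeting $S$ are those of $F_g$.
\end{proof}

\subsection{Counting cycles with gaps}

The lemmas of this subsection are deterministic statements about the following hypergraphs.

\begin{definition}
A colored hypergraph $G$ is \emph{pseudorandom} if $m_0/r\le|G|\le M$, every point has degree at most $L$, every two vertices lie in at most two common edges, and the discrepancy is at most $\zeta|G|$.
\end{definition}

\begin{definition}
A \emph{configuration in $G$ with $j$ gaps} is a frame whose arcs are divided into $h-j$ \emph{real} arcs and $j$ \emph{gaps}, so that every real arc is in $\vec G$ and no gap meets $S$. The number of such configurations is $\Phi_j(G)$. The number in which $Z$ is a gap is $\Phi_j(G;Z)$, and the number in which $Z$ and $Y$ are two distinct gaps is $\Phi_j(G;Z,Y)$.
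\end{definition}

A gap may or may not belong to $\vec G$, so all these numbers are increasing in $G$. Our goal is a lower bound on $\Phi_0$, the number of frames contained in $\vec G$.

We count configurations by revealing a random frame one arc at a time. Let $B$ be a uniformly random frame, and let $f_1,\dots,f_h$ be its arcs in uniformly random order. The \emph{type} of $B$ consists of its set of colors and, if $\ell=1$, its set of junctions.

\begin{lemma}\label{sequential}
Let $G$ be pseudorandom, let $q=q(G)$, let $0\le i<h$, and put $u=h-i$. Conditional on $f_1,\dots,f_i$ and on the type of $B$,
\begin{enumerate}[$(a)$]
\item $\Pr[f_{i+1}\in\vec G]=(1\pm O(\delta))q$ if $u\ge\delta h$, and
\item $\Pr[f_{i+1}\in\vec G]\le O(\log n)(n/u)^k q$ for every $u$.
\end{enumerate}
Conditional on $f_1,\dots,f_i$ alone,
\begin{enumerate}[$(a)$]
\setcounter{enumi}{2}
\item if $i\le h/5$, then every arc disjoint from $f_1,\dots,f_i$ equals $f_{i+1}$ with probability at least $1/(2N)$.
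\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a box $U$. Let $U_{k+1}$ consist of the $u$ unused colors of $B$. If $\ell=0$, let each of $U_1,\dots,U_k$ be the set of uncovered vertices. If $\ell=1$, then the revealed arcs and the uncovered junctions form $u$ directed paths, some of which may be single vertices. Let $U_1$ be the set of their terminal vertices and $U_k$ the set of their initial vertices. Let each of $U_2,\dots,U_{k-1}$ be the set of the $(k-2)u$ uncovered vertices that are not junctions.

The possible values of $f_{i+1}$ are the arcs of $U$, except that for $\ell=1$ and $u\ge2$ an arc may not close one of the paths into a cycle. All possible values have the same number of completions, so they are equally likely. There are $\Omega(u^{k+1})$ of them. The exceptions form an $O(1/u)$ fraction of $U$. Only $O(n)$ exceptions lie in $\vec G$, because two vertices lie in at most two common edges.

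If $u\ge\delta h$, then $q|U|=\Omega(\delta^{k+1}|G|)$, while the number of possible values in $\vec G$ is $q|U|\pm O(\zeta|G|)$. As $\zeta=\delta^{k+2}$, this gives $(a)$. For any $u$, at most $k!uL$ arcs of $\vec G$ have their color in $U_{k+1}$. Since $q=\Theta(n^{-k}\log n)$, this gives $(b)$.

For $(c)$, note that each arc of a frame meets at most two others. So $f_{i+1}$ is disjoint from $f_1,\dots,f_i$ with probability at least $1-2i/(h-i)\ge1/2$. By symmetry, all arcs with this property are equally likely.
\end{proof}

The next lemma provides the starting point of the proof.

\begin{lemma}\label{start}
Suppose that $|S|\le n^{1-\beta}$, and that $G$ is pseudorandom and contains a seed $F$. Then $\Phi_{j_0}(G)\ge e^{-O(\delta h)}|\Omega|\,q(G)^{h-j_0}$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the set of frames in which the arcs meeting $S$ are exactly those of $F$. The pair $(F,S)$ has at most $N^{|F|}(n+c)^{|S|}=e^{o(\delta h)}$ images $(F',S')$ under permutations of the vertices and of the colors. By transitivity, every frame has $F'$ as its set of arcs meeting $S'$ for some image, and each image accounts for $|\Omega'|$ frames. Hence $|\Omega'|\ge e^{-o(\delta h)}|\Omega|$.

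Condition on $B\in\Omega'$ and on the first $|F|$ arcs being those of $F$, in a fixed order. For a frame containing $F$, the set of points covered by the other arcs is determined by the type, and therefore so is membership in $\Omega'$. Thus Lemma \ref{sequential}$(a)$ applies at each step $|F|\le i<h-j_0$. It shows that $f_1,\dots,f_{h-j_0}\in\vec G$ with probability at least $((1-O(\delta))q(G))^{h-j_0}$. Every frame of $\Omega'$ for which this can happen underlies a configuration with $j_0$ gaps.
\end{proof}

Next we show that a family of nearly the expected size makes substantial use of almost every arc of $G$.

\begin{lemma}\label{rare}
Let $G$ be pseudorandom, let $q=q(G)$, and let $0\le j\le j_0$. Let $\mathcal D$ be a family of configurations in $G$ with $j$ gaps, with $|\mathcal D|\ge e^{-\eta^3h}|\Omega|q^{h-j}$. Call an arc of $\vec G$ \emph{rare} if it is real in fewer than $|\mathcal D|/L$ members of $\mathcal D$. Then there are fewer than $\eta|G|$ rare arcs.
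\end{lemma}

\begin{proof}
Put $m=|G|$, and suppose that $R$ is a set of $\lceil\eta m\rceil$ rare arcs. Define $w(f)=0$ for $f\notin\vec G$, $w(f)=1/2$ for $f\in R$, and $w(f)=1$ otherwise. We estimate the mean of $W=\prod_{i=1}^{h-j}w(f_i)$ in two ways.

On average, a member of $\mathcal D$ has at most $m/L$ real arcs in $R$. So at least half of the members have at most $2m/L=O(h/\log n)$ such arcs, and
\begin{equation}\label{Wlower}
\mathbb E W\ge\frac{|\mathcal D|\,2^{-1-2m/L}}{|\Omega|\binom hj}\ge\frac{|\mathcal D|}{|\Omega|}\,e^{-O(\delta h\log\log n)}.
\end{equation}

For the upper bound we estimate $E_i=\mathbb E[w(f_{i+1})\mid f_1,\dots,f_i]$. The arcs meeting $f_1\cup\dots\cup f_i$ are covered by $k+1$ boxes of size $O(iN/n)$, so $O(im/n+\zeta m)$ of them lie in $\vec G$. Thus there is a constant $\gamma>0$ such that, for $i<\gamma\eta h$, at least $\eta m/2$ arcs of $R$ are disjoint from $f_1,\dots,f_i$. For these $i$, parts $(a)$ and $(c)$ of Lemma \ref{sequential} give
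\[E_i\le(1+O(\delta))q-\frac{\eta m}{8N}=(1-\Omega(\eta))q .\]
For the other $i<h-j_0$ we have $E_i\le(1+O(\delta))q$. For $h-j_0\le i<h-j$ we use part $(b)$, and note that
\[\prod_{u=1}^{j_0}O(\log n)(n/u)^k\le\big(O(\delta^{-k}\log n)\big)^{j_0}=e^{O(\delta h\log\log n)}.\]
Altogether $\mathbb EW\le q^{h-j}\exp(-\Omega(\eta^2h)+O(\delta h\log\log n))$. Since $\delta=\eta^6$, comparison with \eqref{Wlower} gives $|\mathcal D|\le e^{-\Omega(\eta^2h)}|\Omega|q^{h-j}$, a contradiction.
\end{proof}

\subsection{Moving a gap}\label{sec:moving}

We now return to the process and expose part of it. First expose all the owners, and hence $S$. Then, for each $i\le M$, expose whether $e_i$ meets $S$, and if it does, expose $e_i$. The other edges of $H_M$ are \emph{hidden}. A point outside $S$ has degree at least $2r$ already in $H_{m_0}$. Hence the exposed information determines whether $m_1<\tau\le M$, and in that case it determines $\tau$. Call an outcome of the exposure \emph{good} if
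\begin{itemize}
\item $m_1<\tau\le M$, $|S|\le n^{1-\beta}$, and at most $Ln^{1-\beta}$ edges are exposed,
\item every point outside $S$ owns at least $2D$ hidden edges of each class, and
\item the exposed edges of $H_\tau$ contain $r$ edge-disjoint seeds.
\end{itemize}
By Lemmas \ref{properties} and \ref{seeds}, the outcome is good w.h.p.

For the rest of this subsection we fix a good outcome, such seeds $F_1,\dots,F_r$, and a class $g$. All probabilities are conditional on this outcome. Let $G$ consist of the edges of $F_g$ and the hidden edges of class $g$ in $H_\tau$. The numbers $m:=|G|=\tau/r+o(n)$ and $q:=q(G)$ are determined by the outcome.

A hidden edge $e_i$ of $G$ is \emph{late} if $i>m_0$. Since $\tau>m_1$, there are at least $(4/9-o(1))m$ late edges. Put
\[s=\lceil\eta^{-2}\log n\rceil,\qquad\sigma=(k+2)sj_0=O(\eta^4m).\]
Let $e'_1,\dots,e'_\sigma$ be the last $\sigma$ late edges in order of arrival, and let $G_t=G\setminus\{e'_{t+1},\dots,e'_\sigma\}$ for $0\le t\le\sigma$. Each $G_t$ contains at least $m/3$ late edges. For each point $x\notin S$, let the \emph{batches} $Q_1(x)$ and $Q_2(x)$ consist of the first $D$ and the next $D$ hidden edges of class $g$ owned by $x$. They lie in $G_0$ and contain no late edge.

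Let $\mathcal P$ be the event that $G$ and $G_0$ are pseudorandom and that all degrees in $H_M$ are at most $L$. Each of $G$ and $G_0$ differs in $o(n)$ edges from a hypergraph as in $(P5)$, and three edges through two common vertices have rank at least $2$. Hence $(P1)$, $(P3)$ and $(P5)$ imply $\mathcal P$.

The hidden edges are constrained only to avoid $S$, to contain their owners, and to have $k$-sets distinct from each other and from those of the exposed edges. Subject to this, the probability of a sequence of values is proportional to the product of the $\nu$-weights of its colors. This has three consequences.
\begin{enumerate}[$(E1)$]
\item Given any collection of other edges of $H_M$, the distribution of a late edge is within total variation distance $O(n^{-\beta})$ of the uniform distribution on all colored edges.
\item Given the other edges of $H_M$, the late edges are exchangeable.
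\item Let $Q$ be a batch of $x$. Condition on $H_M\setminus Q$, including arrival times, and suppose that $x$ has degree at most $L$ in it. If $\mathcal B$ consists of at most an $\alpha$ fraction of all colored edges through $x$, then $\Pr[Q\subseteq\mathcal B]\le(3\alpha)^D$.
\end{enumerate}
Indeed, for $(E1)$, given all the other edges only an $O(n^{-\beta})$ fraction of the values is forbidden, and we can average over the edges that are not given. For $(E3)$, given all the other edges only an $o(1)$ fraction of the values through $x$ is forbidden for an edge of $Q$. As $\nu\le2/c$, that edge lies in $\mathcal B$ with probability at most $3\alpha$.

Call a real number $T$ \emph{large for $j$} if $T\ge e^{-\eta^3h}|\Omega|q^{h-j}$. The next lemma extends Lemma \ref{rare} from the arcs of $G$ to almost all arcs, at the price of $s$ new edges.

\begin{lemma}\label{transfer}
Fix $1\le j\le j_0$, a number $T$ large for $j$, an arc $Z$, a batch $Q$, and $0\le t\le\sigma-s$. With probability $1-n^{-\omega(1)}$ the following holds. If $\mathcal P$ occurs and $\Phi_j(G_t\setminus Q;Z)\ge T$, then all but at most $10\eta N$ arcs $Y$ satisfy
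\[\Phi_{j+1}(G_{t+s}\setminus Q;Z,Y)\ge T/L .\]
\end{lemma}

\begin{proof}
Call an arc $Y$ \emph{weak at time $i$} if $\Phi_{j+1}(G_i\setminus Q;Z,Y)<T/L$, and call a colored edge weak if one of its arcs is. An arc that is weak at some time is weak at all earlier times. A frame contains at most one arc of any edge, so $e'_i$ is weak at time $i$ if and only if it is weak at time $i-1$. Let $\xi_i$ be the indicator of this event, and let $\xi=\sum_{i=t+1}^{t+s}\xi_i$.

First reveal the edges forwards. Suppose that more than $10\eta N$ arcs are weak at time $i-1$. Then at least a $10\eta$ fraction of all colored edges are weak, so by $(E1)$ we have $\xi_i=1$ with conditional probability at least $9\eta$. By Lemmas \ref{chernoff} and \ref{domination},
\begin{equation}\label{forward}
\Pr[\text{more than $10\eta N$ arcs are weak at time $t+s$, and }\xi\le6\eta s]\le 2e^{-\Omega(\eta s)}.
\end{equation}

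Now reveal them backwards. Condition on the non-late edges of $G$, on the unordered set of late edges of $G_i$, and on $e'_{i+1},\dots,e'_\sigma$. This determines $G$, $G_i\setminus Q$ and the later indicators. By $(E2)$, the edge $e'_i$ is uniform among the at least $m/3$ late edges of $G_i$. Suppose that $G$ is pseudorandom and that $\Phi_j(G_i\setminus Q;Z)\ge T$, and let $\mathcal D$ be the family counted by this number. An arc $Y$ of a late edge of $G_i$ avoids $S$, so it is real in exactly $\Phi_{j+1}(G_i\setminus Q;Z,Y)$ members of $\mathcal D$. If it is weak, it is therefore rare for $\mathcal D$. Lemma \ref{rare} shows that $\xi_i=1$ with conditional probability at most $3\eta$. Applying Lemmas \ref{chernoff} and \ref{domination} with $i$ decreasing, we get
\begin{equation}\label{backward}
\Pr[\mathcal P,\ \Phi_j(G_t\setminus Q;Z)\ge T,\text{ and }\xi\ge6\eta s]\le 2e^{-\Omega(\eta s)}.
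\end{equation}
If the assertion fails, then the event in \eqref{forward} or in \eqref{backward} occurs. Since $\eta s=\omega(\log n)$, we are done.
\end{proof}

We can now move one point of a gap to almost any other position.

\begin{lemma}\label{switch}
Fix $1\le j\le j_0$, a number $T$ large for $j$, an arc $Z$ avoiding $S$, an index $a\in[k+1]$, and $0\le t\le\sigma-s$. With probability $1-n^{-\omega(1)}$ the following holds. If $\mathcal P$ occurs and $\Phi_j(G_t;Z)\ge2T$, then for all but an $11\sqrt\eta$ fraction of the vertices $y$ (or of the colors $y$, if $a=k+1$), the sequence $Z[a\to y]$ is an arc and
\[\Phi_j(G_{t+s};Z[a\to y])\ge T/L .\]
\end{lemma}

\begin{proof}
Let $x=Z_a$. If $\ell=1$ and $a\in\{1,k\}$, put $b=k+1-a$. Otherwise put $b=a$.

We first describe a switching. Let $Q$ be a batch of $x$. Let $Y$ be an arc disjoint from $Z$, put $y=Y_b$, and suppose that $Y[b\to x]$ is an arc of an edge of $Q$. We claim that
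\begin{equation}\label{injection}
\Phi_j(G_{t+s};Z[a\to y])\ge\Phi_{j+1}(G_{t+s}\setminus Q;Z,Y).
\end{equation}
Given a configuration counted on the right, replace the gaps $Z$ and $Y$ by the gap $Z[a\to y]$ and the real arc $Y[b\to x]$. If $b=a$, this only exchanges two colors or two vertices that are not junctions, and we again have a frame. If $b\ne a$, then $x$ and $y$ are junctions, and they are the ends of one of the two paths left by deleting $Z$ and $Y$. We reverse that path, by reversing the order of the vertices in each of its arcs. For $a=1$ the effect is
\[
x\xrightarrow{Z}v\leadsto w\xrightarrow{Y}y\leadsto x\qquad\longmapsto\qquad y\to v\leadsto w\to x\leadsto y,
\]
and the case $a=k$ is its mirror image. Again we have a frame. In both cases real arcs remain arcs of $G_{t+s}$, and gaps still avoid $S$. The operation can be undone, which proves \eqref{injection}.

A configuration with the gap $Z$ has at most one real arc through $x$, so it uses at most one of the two batches of $x$. Hence $\Phi_j(G_t;Z)\ge2T$ implies that $\Phi_j(G_t\setminus Q;Z)\ge T$ for some $Q\in\{Q_1(x),Q_2(x)\}$. By a union bound we may fix $Q$. Call an arc $Y$ \emph{useful} if it is disjoint from $Z$ and $\Phi_{j+1}(G_{t+s}\setminus Q;Z,Y)\ge T/L$. Only $O(N/n)$ arcs meet $Z$. So, by Lemma \ref{transfer}, it remains to bound the probability that all degrees are at most $L$, that at most $11\eta N$ arcs are not useful, and that the conclusion fails.

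Condition on $H_M\setminus Q$, including arrival times. This determines the set of useful arcs. We may assume that at most $11\eta N$ arcs are not useful, and that $x$ has degree at most $L$ in $H_M\setminus Q$. For all but an $11\sqrt\eta$ fraction of the points $y$ of the same kind as $x$, at least a $1-\sqrt\eta$ fraction of the arcs with $Y_b=y$ are useful. Fix such a $y$, and note that $y\notin Z$. The map $Y\mapsto Y[b\to x]$ is injective on these useful arcs. Every colored edge through $x$ has the same number of arcs with $x$ in position $b$. Therefore at least a $1-\sqrt\eta$ fraction of the colored edges through $x$ have an arc in the image of this map. By $(E3)$, the probability that $Q$ contains no such edge is at most
\[(3\sqrt\eta)^D=\exp\big(-\Omega(\log n\sqrt{\log\log n})\big)=n^{-\omega(1)}.\]
If $Q$ contains one, then \eqref{injection} gives the conclusion for $y$. A union bound over $y$ completes the proof.
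\end{proof}

\section{Proof of Theorems \ref{main}, \ref{general} and \ref{count}}

We first treat palettes of linear size.

\begin{proposition}\label{linear}
Assume \eqref{nu}. Then w.h.p.\ $H_{\tau_r}$ has $r$ edge-disjoint subhypergraphs, each containing at least $e^{-o(n)}r^{-h}\mu(\tau_r)$ rainbow Hamilton $\ell$-cycles.
\end{proposition}

\begin{proof}
Fix a good outcome and a class $g$, and use the notation of Section \ref{sec:moving}. We show that, except with conditional probability $n^{-\omega(1)}$, the event $\mathcal P$ implies
\begin{equation}\label{goal}
\Phi_0(G)\ge e^{-\eta^3h/2}|\Omega|q^h .
\end{equation}
This suffices. Indeed, w.h.p.\ the outcome is good and $\mathcal P$ holds for every class. The hypergraphs $G$ of different classes are edge-disjoint and lie in $H_\tau$. Finally, $q=(1+o(1))\tau/(rc\binom nk)$, and dividing \eqref{goal} by the number of frames per cycle gives the stated bound.

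Define numbers $T_j$ and $T_{j,a}$ by
\[
T_{j_0}=e^{-\eta^3h/4}|\Omega|q^{h-j_0},\qquad T_{j,a}=\frac{jT_j}{N(2L)^a}\quad(0\le a\le k+1),\qquad T_{j-1}=T_{j,k+1}.
\]
Since $Nq=k!m$, for every $0\le j\le j_0$ we have
\[
\frac{T_j}{|\Omega|q^{h-j}}=e^{-\eta^3h/4}\prod_{i=j+1}^{j_0}\frac{i}{k!m(2L)^{k+1}}
\ge e^{-\eta^3h/4}\,\frac{j_0!}{(k!m(2L)^{k+1})^{j_0}}\ge e^{-\eta^3h/2},
\]
because the last fraction is $e^{-O(\delta h\log\log n)}$. It follows that $T_{j,a}/2$ is large for $j$ whenever $1\le j\le j_0$.

Assume $\mathcal P$. By a union bound over polynomially many choices, we may assume that the assertion of Lemma \ref{switch} holds for all $j,Z,a,t$, with $T=T_{j,a-1}/2$. We may also assume the following, for all $1\le j\le j_0$ and $0\le t\le\sigma-s$.
\begin{itemize}
\item[$(*)$] If at least $N/2$ arcs $Z$ satisfy $\Phi_j(G_t;Z)\ge T_{j-1}$, then one of them is an arc of one of $e'_{t+1},\dots,e'_{t+s}$.
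\end{itemize}
Indeed, this set of arcs is determined by $G_t$, so by $(E1)$ the statement fails with probability at most $(2/3)^s=n^{-\omega(1)}$.

Put $t_j=(k+2)s(j_0-j)$. We prove by downward induction on $j$ that
\[\Phi_j(G_{t_j})\ge T_j .\]
The case $j=0$ gives \eqref{goal}, as $G_{t_0}=G$. For $j=j_0$, note that $G_0$ contains the seed $F_g$ and that $q(G_0)=(1-O(\eta^4))q$. So Lemma \ref{start} gives
\[\Phi_{j_0}(G_0)\ge e^{-O(\eta^4h)}|\Omega|q^{h-j_0}\ge T_{j_0}.\]

Now suppose that the bound holds for some $j\ge1$, and write $t=t_j$. Since $\sum_Z\Phi_j(G_t;Z)=j\Phi_j(G_t)$, some arc $Z$ has $\Phi_j(G_t;Z)\ge T_{j,0}$. Put $\mathcal Z_0=\{Z\}$. For $a=1,\dots,k+1$ in turn, apply Lemma \ref{switch} at time $t+(a-1)s$ to coordinate $a$ of every arc of $\mathcal Z_{a-1}$, and let $\mathcal Z_a$ be the set of the resulting arcs. Every $Z'\in\mathcal Z_a$ satisfies
\[\Phi_j(G_{t+as};Z')\ge T_{j,a},\]
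and in particular avoids $S$, so the lemma can be applied again. Distinct members of $\mathcal Z_{a-1}$ differ in one of their first $a-1$ coordinates, and so they produce distinct arcs. Consequently
\[|\mathcal Z_{k+1}|\ge(1-11\sqrt\eta)^{k+1}n^kc\ge N/2 .\]
By $(*)$, some arc $Z'$ of $G_{t+(k+2)s}=G_{t_{j-1}}$ satisfies $\Phi_j(G_{t+(k+1)s};Z')\ge T_{j-1}$. Declaring the gap $Z'$ to be real in each of these configurations, we obtain $\Phi_{j-1}(G_{t_{j-1}})\ge T_{j-1}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $A\ge4$. If $c\le Ah$, apply Proposition \ref{linear} with uniform $\nu$. Otherwise let $b=\lceil c/(Ah)\rceil$ and $c'=\lfloor c/b\rfloor$, so that $Ah/2-1\le c'\le Ah$. Partition $\mathcal C$ into $c'$ groups of size at least $b$, and regard each group as a single color. Each group has probability at least $b/c>1/(c'+1)$, so the merged process satisfies \eqref{nu}. A subhypergraph that is rainbow after merging was rainbow before.

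Let $\tau'$ be the time $\tau_r$ of the merged process. By Proposition \ref{linear}, w.h.p.\ $H_{\tau'}$ contains $r$ edge-disjoint rainbow Hamilton $\ell$-cycles, and in particular $\tau_r\le\tau'$. By $(P1)$ and $(P2)$, w.h.p.\ at least $c'-n^{1-\beta}\ge h$ groups have degree at least $r$ already at time $m_0<\tau'$. Then $\tau'$ is the first time at which all vertices have degree at least $\kappa r$, and so $\tau'\le\tau_r$. Hence $\tau'=\tau_r$ w.h.p. This proves Theorem \ref{general}, and with it Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The expected number of rainbow Hamilton $\ell$-cycles in $H_m$ is at most $\mu(m)$. By Markov's inequality and a union bound, w.h.p.\ their number is at most $n^{k+1}\mu(m)$ for all $m$ simultaneously.

For the lower bound, fix $A\ge4$ and take $r=1$. If $c\le Ah$, use Proposition \ref{linear}. Otherwise merge the colors as above. Since $c'(c'-1)\cdots(c'-h+1)/(c')^h\ge e^{-C_0h/A}$ for an absolute constant $C_0$, the proposition gives at least $e^{-C_0h/A-o(n)}\mu(\tau_1)$ cycles w.h.p. As $A$ is arbitrary, the theorem follows.
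\end{proof}

\section{Application to the binomial model}

\begin{proof}[Proof of Corollary \ref{binomial}]
The graph $\mathcal G_c(n,p)$ is the process stopped at an independent binomial time. By Theorem \ref{main}, up to an event of probability $o(1)$, it has a rainbow Hamilton cycle if and only if it has minimum degree at least two and at least $n$ colors. In both parts the degree condition holds w.h.p. It remains to decide whether the number $V$ of missing colors is at most $c-n$. Any $i$ given colors are all missing with probability $(1-ip/c)^{\binom n2}$.

For $(i)$, write $p=(\log n+\log\log n+\psi)/n$, where $\psi\to\infty$. The number of colors present is stochastically increasing in both $c$ and $p$. So we may assume that $\psi\le\log n$ and $c=n+O(\sqrt{n/\log n})$. Then
\[\mathbb EV=(1+o(1))\,e^{-\psi/2}\sqrt{n/\log n}.\]
If $c-n\ge\varepsilon\sqrt{n/\log n}$, Markov's inequality gives $V\le c-n$ w.h.p. If $c-n=o(\sqrt{n/\log n})$, choose $\psi$ growing so slowly that $\mathbb EV=\omega(c-n+1)$. The events that two given colors are missing are negatively correlated, so $\operatorname{Var}V\le\mathbb EV$. Chebyshev's inequality then gives $V>c-n$ w.h.p.

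For $(ii)$, the $i$th factorial moment of $V$ tends to $e^{-ix/2}$ for every fixed $i$. Hence $V$ is asymptotically Poisson with mean $e^{-x/2}$, and $\Pr[V=0]\to\exp(-e^{-x/2})$.
\end{proof}

\end{document}
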